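\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Diagonalization of elliptic systems\\ via one recursion and one index}
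\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an elliptic self-adjoint pseudodifferential system on a closed manifold, whose principal symbol has simple eigenvalues and globally defined eigenvectors. Capoferri showed that an almost-unitary operator adapted to the pseudodifferential projections of $A$ diagonalizes $A$ modulo smoothing operators, and that the eigenvalues of $A$ are superpolynomially close to those of the diagonal entries. We give a short self-contained proof. The diagonalizing operator comes from a single explicit recursion, and the projections are read off from it. The eigenvalues are compared by a min-max argument in which a Fredholm index replaces the count of dimensions. This index also determines the shift between the two enumerations of eigenvalues.

\medskip\noindent
{\bf 2020 MSC classes:} primary 58J40; secondary 35P20, 47A53, 58J50.
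\end{abstract}

\tableofcontents

\section{Introduction}

A system whose characteristic roots never meet should behave, at high frequency, like a collection of unrelated scalar equations. For an elliptic self-adjoint system $A$ this means two things. An almost-unitary conjugation should make $A$ diagonal, and the eigenvalues of $A$ should be asymptotically those of the diagonal entries.

The first statement has a long history. In 1975 Taylor \cite{Ta} decoupled first order systems by successive corrections of decreasing order, and in 1983 Cordes \cite{Co} gave a unitary decoupling of the Dirac operator. In the semiclassical setting, Nenciu and Sordoni \cite{NS} and Panati, Spohn and Teufel \cite{PST} first construct almost-invariant projections and then an operator that straightens them. Gallagher, Paul and Saint-Raymond \cite[Section~3]{GPS} avoid projections. They use one recursion to make a quantized matrix of eigenvectors unitary, and a second to find an exponential $e^{i\varepsilon W}$ that removes the off-diagonal terms.

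Capoferri \cite{Ca} proved both statements in the form considered here. His construction starts from the projections of Capoferri and Vassiliev \cite{CV1}, obtained by solving a sequence of overdetermined systems, and adds a further recursion. His comparison of eigenvalues passes through auxiliary matrix operators and the spectral theorems of \cite{CV2}. It cuts the half-line into short intervals with endpoints away from the spectra, and matches the eigenvalues in each interval by orthonormalising quasimodes.

We prove the five main theorems of \cite{Ca} without using any result of \cite{Ca,CV1,CV2}. There are two ingredients.

First, unitarity and diagonality are improved in the same step. Each pair of off-diagonal entries then gives two linear equations in two unknowns, and the determinant is a difference of eigenvalues of the principal symbol. No projections, exponentials, square roots or solvability conditions are needed. This is a shortening of Taylor's kind of iteration, and the correction formula is borrowed from numerical linear algebra: it is the one Ogita and Aishima \cite{OA} use to refine eigenvectors of symmetric matrices.

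The second ingredient gives the larger saving. For semibounded operators that differ by a smoothing operator, eigenvalues can be compared by min-max, as in Girouard, Parnovski, Polterovich and Sher \cite[Lemma~2.1]{GPPS}. Our operators may be unbounded in both directions, and the conjugating operator need not be invertible. We therefore obtain the test function from a Fredholm operator of index one. The only estimate required is the Hilbert--Schmidt form of the $\sin\theta$ inequality of Davis and Kahan \cite{DK}, whose short proof is included. The index is of the type attached to a pair of projections \cite{ASS}. The general idea of deducing eigenvalue asymptotics from approximate similarity goes back at least to Rozenblum \cite{Ro}.

\section{Statement of the problem}
\label{sec:problem}

Throughout, $M$ is a closed connected manifold of dimension $d\ge2$ and $T'M:=T^*M\setminus\{0\}$. Operators act on columns of half-densities. We write $\Psi^r$ for the classical pseudodifferential operators of order $r$, with matrix size given by the context, and $\sigma_r(Q)$ for the symbol of degree $r$ of $Q\in\Psi^r$. When the order is clear we call this symbol $Q_\prin$. The notation $Q\equiv Q'$ means $Q-Q'\in\Psi^{-\infty}$.

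Fix an elliptic self-adjoint $m\times m$ operator $A\in\Psi^s$, $s>0$, such that $A_\prin$ has simple eigenvalues $h^{(j)}$. Label the positive ones by $j=1,\dots,m^+$ and the negative ones by $j=-1,\dots,-m^-$, and use these labels for rows and columns as well. As in \cite{Ca}, we assume that there are normalised eigenvectors $v^{(j)}$, smooth on all of $T'M$ and positively homogeneous of degree zero. (See \cite{CRSV} for when this is possible.) Put
\[
P^{(j)}:=v^{(j)}[v^{(j)}]^*,\qquad H:=\diag(h^{(j)}),
\]
and let $V$ be the unitary matrix with columns $v^{(j)}$, so that $V^*A_\prin V=H$.

\begin{definition}
A \emph{diagonalizer} is an $m\times m$ operator $B\in\Psi^0$ with $B_\prin=V$ such that
\begin{equation}
\label{eq:diag}
B^*B\equiv BB^*\equiv\Id,\qquad B^*AB\equiv\tilde A:=\diag(a_j),
\end{equation}
where $B_j$ denotes the $j$-th column of $B$ and $a_j:=B_j^*AB_j$.
\end{definition}

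The $a_j$ are scalar, elliptic and self-adjoint, with principal symbols $h^{(j)}$. We address three questions.

\medskip\noindent{\bf Question 1\ } Is there a diagonalizer?

\medskip\noindent{\bf Question 2\ } How do its columns relate to the projections that commute with $A$?

\medskip\noindent{\bf Question 3\ } How close are the eigenvalues of $A$ to those of the $a_j$?

\medskip
Apart from elementary Fredholm theory, we use only the following standard facts \cite{Ho,Sh}.

\begin{enumerate}[(F1)]
\item The map $\sigma_r$ sends $\Psi^r$ onto the smooth matrix-functions on $T'M$ that are homogeneous of degree $r$. It has kernel $\Psi^{r-1}$ and respects products and adjoints. Series of operators whose orders decrease by integer steps can be summed asymptotically. Operators of order zero are bounded on $L^2$, and smoothing operators are Hilbert--Schmidt.

\item The subprincipal symbol satisfies $(Q^*)_\sub=(Q_\sub)^*$ and
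\[
(QR)_\sub=Q_\prin R_\sub+Q_\sub R_\prin+\tfrac i2\{Q_\prin,R_\prin\},
\]
where $\{q,r\}:=\sum_\alpha(q_{x^\alpha}r_{\xi_\alpha}-q_{\xi_\alpha}r_{x^\alpha})$.

\item An elliptic self-adjoint operator of positive order has discrete spectrum and an orthonormal basis of smooth eigenfunctions. It has infinitely many positive eigenvalues if and only if its principal symbol has a positive eigenvalue. In that case the $k$-th positive eigenvalue is at least $ck^\delta$, for some $c,\delta>0$.
\end{enumerate}

\section{Main results}

The answers are given by four theorems.

\begin{theorem}
\label{thm:exist}
A diagonalizer exists.
\end{theorem}

\begin{theorem}
\label{thm:proj}
\begin{enumerate}[(a)]
\item For each $j$ there is an operator $P_j\in\Psi^0$, unique modulo $\Psi^{-\infty}$, with
\begin{equation}
\label{eq:proj}
(P_j)_\prin=P^{(j)},\qquad P_j^2\equiv P_j,\qquad AP_j\equiv P_jA.
\end{equation}
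Moreover, $P_j^*\equiv P_j$, $P_lP_j\equiv0$ for $l\ne j$, and $\sum_jP_j\equiv\Id$.

\item An $m\times m$ operator $B\in\Psi^0$ is a diagonalizer if and only if each of its columns satisfies
\begin{equation}
\label{eq:col}
(B_j)_\prin=v^{(j)},\qquad B_j^*B_j\equiv\Id,\qquad P_jB_j\equiv B_j.
\end{equation}
In particular \eqref{eq:col} has a solution for each $j$. Every solution satisfies $B_jB_j^*\equiv P_j$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:sub}
Every solution of \eqref{eq:col} has subprincipal symbol
\begin{equation}
\label{eq:sub}
(B_j)_\sub=\Bigl(\tfrac14\tr (P_j)_\sub+if^{(j)}\Bigr)v^{(j)}+(P_j)_\sub v^{(j)}+\tfrac i2\{P^{(j)},v^{(j)}\},
\end{equation}
where $f^{(j)}$ is smooth, real and homogeneous of degree $-1$. Every such $f^{(j)}$ occurs.
\end{theorem}

Now let $B$ be any diagonalizer and suppose $m^+\ge1$. Denote by $\lambda_k$ the positive eigenvalues of $A$, and by $\ell^{(j)}_k$ those of $a_j$ for $j>0$. Let $\zeta_k$ be the result of merging the $m^+$ sequences $\ell^{(j)}_k$. All sequences are nondecreasing and count multiplicities. We write $\spec^+$ for the positive part of the spectrum.

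\begin{theorem}
\label{thm:spec}
There is an integer $z$ such that
\begin{equation}
\label{eq:spec}
\lambda_k=\zeta_{k+z}+O(k^{-\infty})\quad\text{as}\quad k\to+\infty.
\end{equation}
Consequently,
\begin{equation}
\label{eq:dist}
\dist\Bigl(\lambda_k,\bigcup_{j>0}\spec^+a_j\Bigr)=O(k^{-\infty}),\qquad
\dist\bigl(\ell^{(j)}_k,\spec^+A\bigr)=O(k^{-\infty})\quad(j>0).
\end{equation}
\end{theorem}

For negative eigenvalues, apply the theorem to $-A$.

Theorems~\ref{thm:exist} and~\ref{thm:proj} contain \cite[Theorems~3.1 and~3.3]{Ca}, together with the existence and uniqueness of projections \cite[Theorem~2.2]{CV1} under our assumption on eigenvectors. Theorem~\ref{thm:sub} is \cite[Theorem~3.2]{Ca}, and Theorem~\ref{thm:spec} contains \cite[Theorems~3.4 and~3.5]{Ca}.

\begin{remark}
In \cite{Ca}, formula \eqref{eq:spec} is stated with an error $O(k^{-\alpha})$ and a shift $z_\alpha$, for each $\alpha>0$. Our form is only apparently stronger. If two different shifts worked for one $\alpha>1$, then $\zeta_{k+1}-\zeta_k=O(k^{-\alpha})$ would be summable, although $\zeta_k\to+\infty$. So the shift is unique. Our proof expresses it through an index, see \eqref{eq:shift}.
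\end{remark}

Section~\ref{sec:construction} proves the first three theorems. Section~\ref{sec:spectrum}, which can be read independently, proves the fourth.

\section{Construction of the operator $B$}
\label{sec:construction}

\subsection{Proof of Theorem~\ref{thm:exist}}

One of the conditions in \eqref{eq:diag} is automatic.

\begin{lemma}
\label{lem:right}
If $B\in\Psi^0$, $B_\prin=V$ and $B^*B\equiv\Id$, then $BB^*\equiv\Id$.
\end{lemma}

\begin{proof}
The operator $Q:=\Id-BB^*$ lies in $\Psi^{-1}$ and satisfies $Q^2\equiv Q$. Hence $Q\equiv Q^n\in\Psi^{-n}$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We construct $C_k\in\Psi^0$, $k\ge1$, with principal symbol $V$ and
\begin{equation}
\label{eq:ind}
C_k^*C_k-\Id\in\Psi^{-k},\qquad (C_k^*AC_k)_{jl}\in\Psi^{s-k}\quad(j\ne l).
\end{equation}
Any operator with principal symbol $V$ serves as $C_1$. Given $C_k$, let $e_{jl}$ and $g_{jl}$ be the symbols, of degrees $-k$ and $s-k$, of the entries of the two errors in \eqref{eq:ind}. By symmetry, $e_{lj}=\overline{e_{jl}}$ and $g_{lj}=\overline{g_{jl}}$.

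Put $C_{k+1}:=C_k(\Id+X)$, where $X\in\Psi^{-k}$ has symbol $w$. Terms quadratic in $X$ are of lower order, because $k\ge1$. So the substitution adds $w+w^*$ to the symbol of the first error, and the off-diagonal part of $Hw+w^*H$ to that of the second. Thus $C_{k+1}$ satisfies \eqref{eq:ind} with $k+1$ in place of $k$ exactly when
\begin{equation}
\label{eq:lin}
w_{jl}+\overline{w_{lj}}=-e_{jl}\quad(\text{all }j,l),\qquad
h^{(j)}w_{jl}+h^{(l)}\,\overline{w_{lj}}=-g_{jl}\quad(j\ne l).
\end{equation}
A solution, smooth and homogeneous of degree $-k$, is
\begin{equation}
\label{eq:w}
w_{jj}=-\frac{e_{jj}}2,\qquad w_{jl}=\frac{h^{(l)}e_{jl}-g_{jl}}{h^{(j)}-h^{(l)}}\quad(j\ne l).
\end{equation}
To check this, note that \eqref{eq:w} gives $\overline{w_{lj}}=(g_{jl}-h^{(j)}e_{jl})/(h^{(j)}-h^{(l)})$ for $j\ne l$.

Since $C_{k+1}-C_k\in\Psi^{-k}$, there is $B\in\Psi^0$ with $B-C_k\in\Psi^{-k}$ for all $k$. It satisfies \eqref{eq:ind} for all $k$, so by Lemma~\ref{lem:right} it is a diagonalizer.
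\end{proof}

\begin{remark}
\label{rem:free}
Formula \eqref{eq:w} is an explicit, coordinate-free algorithm for the full symbol of $B$. The general solution of \eqref{eq:lin} is obtained by adding an arbitrary imaginary function of degree $-k$ to each $w_{jj}$. These are the degrees of freedom found in \cite{Ca}.
\end{remark}

\subsection{Recovering the projections}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
(a) Take any diagonalizer $B$ and set $P_j:=B_jB_j^*$. This operator is symmetric and has principal symbol $P^{(j)}$. From \eqref{eq:diag} we get
\[
B_l^*B_j\equiv\delta_{lj}\Id,\qquad \textstyle\sum_jB_jB_j^*\equiv\Id,\qquad AB_j\equiv B_ja_j.
\]
Hence $P_lP_j\equiv\delta_{lj}P_j$ and $\sum_jP_j\equiv\Id$. Also $AP_j\equiv B_ja_jB_j^*$, which is symmetric, so $AP_j\equiv P_jA$.

Let $P$ be another solution of \eqref{eq:proj} and put $Y:=P-P_j\in\Psi^{-1}$. Suppose that $Y\in\Psi^{-k}$, with symbol $y$. Since $AY\equiv YA$, the matrix $y$ commutes with $A_\prin$, and therefore with $P^{(j)}$. Taking symbols in
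\[
Y\equiv P^2-P_j^2=PY+YP_j
\]
gives $y=2P^{(j)}y$. As $\frac12$ is not an eigenvalue of $P^{(j)}$, we have $y=0$, that is, $Y\in\Psi^{-k-1}$. By induction $Y\equiv0$.

(b) If $B$ is a diagonalizer, the proof of (a) shows that $P_j\equiv B_jB_j^*$, and \eqref{eq:col} follows. Conversely, let all columns of $B$ satisfy \eqref{eq:col}. For $l\ne j$,
\[
B_l^*B_j\equiv B_l^*P_lP_jB_j\equiv0,\qquad B_l^*AB_j\equiv B_l^*P_lAP_jB_j\equiv B_l^*AP_lP_jB_j\equiv0,
\]
so $B$ is a diagonalizer by Lemma~\ref{lem:right}. In particular, any single solution of \eqref{eq:col} may replace the $j$-th column of a diagonalizer, so it satisfies $B_jB_j^*\equiv P_j$.
\end{proof}

\subsection{The subprincipal symbol}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Write $v:=v^{(j)}$, $b:=(B_j)_\sub$ and $p:=(P_j)_\sub$. Apply (F2) to the relations $B_j\equiv P_jB_j$, $\Id\equiv B_j^*B_j$ and $P_j\equiv B_jB_j^*$, taking the trace in the last. Since $\tr\{v,v^*\}=-\{v^*,v\}$, we obtain
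\begin{align*}
b&=(v^*b)\,v+pv+\tfrac i2\{P^{(j)},v\},\\
0&=2\operatorname{Re}(v^*b)+\tfrac i2\{v^*,v\},\\
\tr p&=2\operatorname{Re}(v^*b)-\tfrac i2\{v^*,v\}.
\end{align*}
The last two equations give $\operatorname{Re}(v^*b)=\frac14\tr p$. The first is then \eqref{eq:sub} with $f^{(j)}=\operatorname{Im}(v^*b)$.

Finally, let $\phi$ be smooth, real and homogeneous of degree $-1$. Adding $i\phi$ to $w_{jj}$ at the step $k=1$, as Remark~\ref{rem:free} allows, adds $i\phi v$ to $b$. Later steps do not change $b$. So $f^{(j)}$ can be prescribed at will.
\end{proof}

\section{The spectrum of the diagonalized operator}
\label{sec:spectrum}

\subsection{Min-max with an index}

Neither diagonal form nor simplicity of eigenvalues plays a role in the following comparison.

\begin{proposition}
\label{prop:compare}
Let $A,A'\in\Psi^s$, $s>0$, be elliptic and self-adjoint, each with infinitely many positive eigenvalues, denoted by $\lambda_1\le\lambda_2\le\cdots$ and $\mu_1\le\mu_2\le\cdots$ respectively. Suppose that $B\in\Psi^0$ satisfies
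\[
B^*B\equiv BB^*\equiv\Id,\qquad B^*AB\equiv A'.
\]
Then $\lambda_k=\mu_{k+\kappa}+O(k^{-\infty})$ for some integer $\kappa$.
\end{proposition}

\begin{proof}
The hypotheses are unchanged when $(A,A',B)$ is replaced by $(A',A,B^*)$. We call this the \emph{swap}.

Fix orthonormal eigenbases of $A$ and $A'$. Let $E_k$ be the orthogonal projection onto the closed span of the basis vectors belonging to $\lambda_k,\lambda_{k+1},\dots$, and define $F_l$ likewise from $\mu_l,\mu_{l+1},\dots$. Put $\lambda_0:=0$. Then, for $k\ge0$, the range of $\Id-E_{k+1}$ is spanned by basis vectors with eigenvalues at most $\lambda_k$.

\medskip\noindent{\bf Step 1: the estimate.}
For $N\in\mathbb N$ the operator $R_N:=(BA'-AB)(A')^N$ is smoothing, hence Hilbert--Schmidt. If $Au=\lambda u$ and $A'f=\mu f$, then
\[
\langle u,R_Nf\rangle=\mu^N(\mu-\lambda)\langle u,Bf\rangle .
\]
Sum the squared moduli over the basis vectors $u\in\ran(\Id-E_{k+1})$ and $f\in\ran F_l$. This gives
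\begin{equation}
\label{eq:gap}
\|(\Id-E_{k+1})BF_l\|_\HS\le\frac{\|R_N\|_\HS}{\mu_l^N(\mu_l-\lambda_k)}\qquad\text{whenever }\mu_l>\lambda_k.
\end{equation}

\medskip\noindent{\bf Step 2: the index.}
Define
\[
T_{k,l}:=E_kB\colon\ran F_l\to\ran E_k,\qquad T:=T_{1,1}.
\]
By \eqref{eq:gap} with $k=0$ and $l=1$, the operator $(\Id-E_1)BF_1$ is compact. So $T^*T=F_1B^*E_1BF_1$ differs by a compact operator from $F_1B^*BF_1$, and hence from the identity of $\ran F_1$. The swap turns $T$ into $T^*$, so $TT^*$ is also the identity plus a compact operator. Thus $T$ is Fredholm. Put $\kappa:=\ind T$.

The map $T_{k,l}$ is the inclusion $\ran F_l\to\ran F_1$, of index $1-l$, followed by $T$, followed by the projection $\ran E_1\to\ran E_k$, of index $k-1$. Therefore
\[
\ind T_{k,l}=\kappa+k-l.
\]

\medskip\noindent{\bf Step 3: the test function.}
Let $k$ be large and $l:=k+\kappa$. Then $T_{k+1,l}$ has index $1$, so its kernel contains a unit vector $f$. This means that
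\[
Bf=(\Id-E_{k+1})BF_lf.
\]
Since $B^*B-\Id$ is compact and $F_l\to0$ strongly,
\[
\|Bf\|^2\ge1-\|F_l(B^*B-\Id)\|\ge\tfrac14
\]
for large $k$. If $\mu_l>\lambda_k$, then \eqref{eq:gap} yields
\[
\mu_l-\lambda_k\le2\|R_N\|_\HS\,\mu_l^{-N}=O(\lambda_k^{-N}).
\]
The swap replaces $\kappa$ by $-\kappa$, and so exchanges the roles of $k$ and $l$. It gives $\lambda_k-\mu_l=O(\lambda_k^{-N})$ when $\lambda_k>\mu_l$. Hence $\lambda_k-\mu_{k+\kappa}=O(\lambda_k^{-N})$ for every $N$, and $\lambda_k\ge ck^\delta$ by (F3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}

\begin{proof}
Apply Proposition~\ref{prop:compare} with $A'=\tilde A$. By (F3), the $a_j$ with $j<0$ have in total a finite number $n$ of positive eigenvalues. The other positive eigenvalues of $\tilde A$ are the $\zeta_k$. So $\mu_{k+n}=\zeta_k$ for large $k$, and \eqref{eq:spec} holds with
\begin{equation}
\label{eq:shift}
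z=\ind\bigl(E_1B\colon\ran F_1\to\ran E_1\bigr)-n,
\end{equation}
where $E_1$ and $F_1$ are the positive spectral projections of $A$ and $\tilde A$.

The first estimate in \eqref{eq:dist} follows at once. For the second, $\ell^{(j)}_k=\zeta_q$ for some $q\ge k$, and $\zeta_q-\lambda_{q-z}=O(q^{-\infty})=O(k^{-\infty})$.
\end{proof}

\end{document}
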